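# A short proof of the mod $p$ classification of Shimura $F$-crystals

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $k$ be an algebraically closed field of characteristic $p>0$. We give a short proof, uniform in the group and in $p$, of Vasiu's Basic Theorems A, B, and C, which classify the $D$-truncations mod $p$ of Shimura $F$-crystals over $k$. Each truncation has a canonical parabolic subgroup. A tangent space computation shows that its orbit under twisted conjugation by this subgroup equals its orbit under left multiplication. The three theorems then follow from the ordinary Bruhat decomposition.

## §1. Introduction

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. We write $W(k)$ for its ring of Witt vectors, $B(k)=W(k)[1/p]$, and $\sigma$ for the Frobenius automorphism. A bar denotes reduction mod $p$. Reductive group schemes have connected fibres.

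### 1.1. The setting

We follow the notation of [19, Subsect. 1.1]. Let $M=F^1\oplus F^0$ be a free $W(k)$-module of finite rank. Let $\phi$ be a $\sigma$-linear endomorphism of $M$ with $\phi(p^{-1}F^1\oplus F^0)=M$, and put $\vartheta:=p\phi^{-1}$. Let $\mu$ be the cocharacter such that $\mu(t)$ acts on $F^i$ as $t^{-i}$. Let $G$ be a closed reductive subgroup scheme of $\mathbf{GL}_M$ through which $\mu$ factors and such that $\phi$ normalizes $\operatorname{Lie}(G_{B(k)})$. The triples
$$\mathcal C_g:=(M,g\phi,G),\qquad g\in G(W(k)),$$
are *Shimura $F$-crystals*. An *inner isomorphism* from $\mathcal C_{g_1}$ to $\mathcal C_{g_2}$ is an $h\in G(W(k))$ with $hg_1\phi=g_2\phi h$.

**1.1.1. Truncations.** Let $P$ be the stabilizer of $F^1$ in $G$. The *$D$-truncation mod $p$* of $\mathcal C_g$ is $\mathcal C_{\bar g}:=(\bar M,\bar g\bar\phi,\bar\vartheta\bar g^{-1},G_k)$. An inner isomorphism from $\mathcal C_{\bar g_1}$ to $\mathcal C_{\bar g_2}$ is an $h\in P(k)$ with
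$$h\bar g_1\bar\phi=\bar g_2\bar\phi h\qquad\text{and}\qquad h\bar\vartheta\bar g_1^{-1}=\bar\vartheta\bar g_2^{-1}h.\tag{1}$$
Inner isomorphism classes are written $\langle\mathcal C_g\rangle$ and $\langle\mathcal C_{\bar g}\rangle$. The reduced group of inner automorphisms of $\mathcal C_{\bar g}$ is $\operatorname{Aut}^{\rm red}_{\bar g}$.

**1.1.2. Weyl elements.** Let $T\leqslant P$ be a maximal torus containing the image of $\mu$. As in [19], we assume that $\phi$ normalizes $\operatorname{Lie}(T)$. Let $N_T$ be the normalizer of $T$ in $G$, and let $W_P\leqslant W_G$ be the Weyl groups of $P$ and $G$. Choose a representative $g_w\in N_T(W(k))$ of each $w\in W_G$.

The map $\phi\mu(p)$ is a $\sigma$-linear automorphism of $M$, which we also denote by $\sigma$. Conjugation by it preserves $G$ and $T$. Indeed, these groups are the closures of their generic fibres, and in characteristic $0$ a connected subgroup is determined by its Lie algebra. Hence $\sigma$ and $\sigma_w:=g_w\sigma$ act on $G$, on $W_G$, and on the characters and cocharacters of $T$. Let $\pi_w$ be the permutation of the roots induced by $\sigma_w$.

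**1.1.3. Combinatorial data.** For a root $\alpha$ put $\varepsilon(\alpha):=-\langle\alpha,\mu\rangle\in\{-1,0,1\}$. For $w\in W_G$ we define:

- $\mathcal S(w)\leqslant W_P$, the subgroup of $W_G$ that fixes $\sigma_w^i(\mu)$ for all $i\in\mathbb Z$;
- $\mathbb S(w)$, the number of roots $\alpha$ with $\varepsilon(\alpha)=-1$ for which the first non-zero term of $\varepsilon(\pi_w\alpha),\varepsilon(\pi_w^2\alpha),\dots$ is $1$.

In [19], $\mathcal S(w)$ is defined through the elements $(g_w\phi)^i(l_0)$, where $l_0=d\mu(1)$. The two definitions agree because $\mu(p)$ acts trivially on $\operatorname{Lie}(T)$.

We prove the three main theorems of [19].

### 1.2. Basic Theorem A

*For every $\bar g\in G(k)$, the group $\operatorname{Aut}^{\rm red}_{\bar g}$ has unipotent identity component. For every $w\in W_G$, the dimension of $\operatorname{Aut}^{\rm red}_{\bar g_w}$ is $\mathbb S(w)$.*

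### 1.3. Basic Theorem B

*Let $\mathcal R$ be the set of pairs $(w_1,w_2)\in W_G^2$ such that $w_1=w_3w_4w_2\sigma(w_3)^{-1}$ for some $w_3\in W_P$ and $w_4\in\mathcal S(w_2)$. Then for $w_1,w_2\in W_G$:*

**(a)** *$\langle\mathcal C_{g_{w_1}}\rangle=\langle\mathcal C_{g_{w_2}}\rangle$ is equivalent to $\langle\mathcal C_{\bar g_{w_1}}\rangle=\langle\mathcal C_{\bar g_{w_2}}\rangle$;*

**(b)** *these equalities hold exactly when $(w_1,w_2)\in\mathcal R$;*

**(c)** *$\mathcal R$ is an equivalence relation.*

### 1.4. Basic Theorem C

**(a)** *There is a subset $R_G\subseteq W_G$ such that every $\mathcal C_g$ is inner isomorphic to some $\mathcal C_{\kappa g_w}$ with $w\in R_G$ and $\kappa\in\operatorname{Ker}(G(W(k))\to G(k))$.*

**(b)** *The least possible size of such a subset is $[W_G:W_P]$.*

The two corollaries stated in [19, Subsect. 1.4] follow at once.

**Corollary 1.1.** *The rule $w\mapsto\langle\mathcal C_{\bar g_w}\rangle$ identifies $\mathcal R\backslash W_G$ with the set of classes of $D$-truncations, and this set has $[W_G:W_P]$ elements. The rule $\langle\mathcal C_{\bar g_w}\rangle\mapsto\langle\mathcal C_{g_w}\rangle$ is a well defined section of reduction mod $p$.*

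### 1.5. On earlier work

The classification goes back to Kraft [9] for $\mathbf{GL}_M$, and to Ekedahl–Oort [16] and Moonen [14] for classical groups. Vasiu's proof [19] starts from Kraft's theorem. It uses a theory of zero spaces, descent along embeddings of groups, six cases according to type, a transfer from odd $p$ to $p=2$, and a point count.

Uniform proofs of the classification came later. Those of Moonen–Wedhorn [15], He [6], and Viehmann [20] build on the combinatorial method of Bédard [1] and Lusztig [13]. Springer [18] has another approach to such decompositions, which we know only through [19] and [6].

The simplest treatment known to us that also covers stabilizers and the relation on $W_G$ is that of Pink–Wedhorn–Ziegler [17, Sects. 2–5 and 7–9]; compare Lu–Yakimov [12]. To each double coset it attaches a new zip datum on a Levi subgroup. It compares the orbits and stabilizers of the two data and argues by induction on the group. The steps are assembled using results of Kilmoyer and Howlett on minimal coset representatives. That paper also treats arbitrary isogenies and closure relations, which we do not consider.

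The following ingredients of our proof are not new.

- The group $P_x$ of Section 3 generalizes the stabilizer of the canonical filtration of [16]. As an abstract group it is the group $G^x_\infty$ of C. Lang [10], who gives its maximality property, the descending chain, and its equivariance. For the fact that his equivalence classes are single orbits, he refers to [17].
- Statements close to Theorem 3.2 appear in Koskivirta [7, Thm. 1] and in the introduction of [8]. There they are *deduced from* the classification of [17].
- Comparing differentials is the idea behind S. Lang's theorem [11].
- The passage between crystals and orbits in Section 5 follows [19, Subsects. 4.3, 5.1, and 9.1]. We reprove what we need.

Our contribution is to prove directly, before any classification, that $P_x$ is parabolic and that Theorem 3.2 holds, and to derive the three Basic Theorems from these two facts.

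### 1.6. On the proof

The classes of $D$-truncations are the orbits of a twisted action $*$ of $P_k$ on a homogeneous space of $G_k$. For a point $x$ of this space, Section 3 proves the identity
$$P_x*x=P_x\,x.$$
The right side is the image of a double coset of two parabolic subgroups. So one Bruhat decomposition of $G_k$ gives the Weyl representatives, the relation $\mathcal R$, and the number of classes (Section 4). The differential used to prove the identity also gives Basic Theorem A.

There is no induction on the group, no auxiliary zip datum, no use of lengths or minimal coset representatives, and no case distinction. The outside results we use are listed in Section 2. Section 5 returns to crystals, and Section 6 has two complements.

## §2. Standard facts on algebraic groups

### 2.1. Groups over $k$

Algebraic groups over $k$ are affine and reduced, and are identified with their $k$-points. The orbits of a connected group are smooth, irreducible, and locally closed. A connected group with no non-trivial torus is unipotent. We also use the following textbook facts, in which $H$ and $H'$ are parabolic subgroups of a reductive group $\mathcal G$, and $V'$ is the unipotent radical of $H'$.

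**(F1)** The group $H$ is connected and is its own normalizer, and its maximal tori are $H$-conjugate. Under a surjective homomorphism of connected groups, images and inverse images of parabolic subgroups are parabolic. See [2, §11].

**(F2)** The groups $H$ and $H'$ contain a common maximal torus of $\mathcal G$, and $(H\cap H')V'$ is parabolic. If $L'$ is the Levi subgroup of $H'$ containing such a torus, then $H\cap H'=(H\cap L')(H\cap V')$. See [2, §14] and [5, Prop. 2.1].

**(F3)** (Bruhat decomposition.) Take Weyl groups with respect to a common maximal torus of $H$ and $H'$. The natural map $W_H\backslash W_{\mathcal G}/W_{H'}\to H\backslash\mathcal G/H'$ is a bijection. See [2, 14.12 and 21.16].

**(F4)** Take roots with respect to a maximal torus of $H'$. Each of $H'$ and $V'$ contains a root group exactly when its Lie algebra contains the corresponding root space. The Levi subgroup of $H'$ containing the torus has Weyl group $W_{H'}$, and its roots are the $\alpha$ such that both $\alpha$ and $-\alpha$ are roots of $H'$. See [2, §14].

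### 2.2. Groups over $W(k)$

Let $L$ be the centralizer of $\mu$ in $G$, and let $Q$ be the stabilizer of $F^0$ in $G$. Put
$$U:=G\cap(1+\operatorname{Hom}(F^0,F^1)),\qquad N:=G\cap(1+\operatorname{Hom}(F^1,F^0)).$$
These group schemes are smooth, and $P=U\rtimes L$ and $Q=N\rtimes L$ are Levi decompositions of opposite parabolic subgroup schemes [3, Sects. 4.1 and 5.2]. The roots of $U$, $L$, and $N$ are those with $\varepsilon=1$, $0$, and $-1$ respectively. The centralizer in $G$ of any subtorus of $T$ is a closed reductive subgroup scheme [4, Exp. XIX, 2.8].

The next lemma is a well known form of Lang's theorem. It is needed only for Basic Theorem B (a).

**Lemma 2.1.** *Let $\tau$ be a $\sigma$-linear automorphism of $M$ that normalizes a closed reductive subgroup scheme $Z$ of $\mathbf{GL}_M$. Every $z\in Z(W(k))$ has the form $h\,\tau(h)^{-1}$ with $h\in Z(W(k))$.*

**Proof:** The vectors fixed by $\tau$ form an $\mathbb F_p$-structure of $\bar M$, for which $\tau$ is the Frobenius of $Z_k$ and of $\operatorname{Lie}(Z_k)$. Lang's theorem [11] says that $h\mapsto h\tau(h)^{-1}$ is surjective on each of these two connected groups.

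We may replace $z$ by $h^{-1}z\tau(h)$. As $Z$ is smooth, we can thus arrange that $z\equiv1\pmod p$. Suppose that $z\equiv1+p^m\xi\pmod{p^{m+1}}$ with $m\ge1$ and $\xi\in\operatorname{Lie}(Z)$. Solve $\eta-\tau(\eta)\equiv\xi\pmod p$ in $\operatorname{Lie}(Z)$, and choose $h_m\in Z(W(k))$ congruent to $1+p^m\eta$ mod $p^{m+1}$. Then $h_m^{-1}z\tau(h_m)\equiv1\pmod{p^{m+1}}$. The product $h_1h_2\cdots$ converges to a solution. $\square$

## §3. The canonical parabolic subgroup

Sections 3 and 4 take place in the special fibre, so in them we omit bars and the index $k$. Thus $\sigma:G\to G$ is a Frobenius endomorphism. It is bijective, it preserves $T$, and $d\sigma=0$.

### 3.1. A group action

Put
$$V:=\sigma(N),\qquad X:=G/V,\qquad \theta:P\twoheadrightarrow\sigma(L),\quad\theta(ul):=\sigma(l)\quad(u\in U,\ l\in L).$$
Note that $d\theta=0$. The group $G$ acts on $X$ by left multiplication. The group $\sigma(L)$ normalizes $V$, so it acts on $X$ by right multiplication. We let $P$ act on $X$ by
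$$h*x:=h\,x\,\theta(h)^{-1}.$$
Let $A_x\leqslant P$ be the reduced stabilizer of $x$ for this action.

**Lemma 3.1.** *Let $x\in X$.*

**(a)** *Among the subgroups $H\leqslant P$ with $x\theta(H)\subseteq Hx$ there is a largest one, $P_x$. It is a parabolic subgroup of $G$.*

**(b)** *For $h\in P$ we have $P_{h*x}=hP_xh^{-1}$. Moreover $A_x\leqslant P_x$.*

**Proof:** Write $x=gV$. For a subgroup $H\leqslant P$, put
$$D_x(H):=\{h\in P\mid x\theta(h)\in Hx\}.$$
The condition on $h$ says that $\theta(h)\in g^{-1}HgV$. As $\theta(h)$ and $V$ lie in $\sigma(Q)$, we get
$$D_x(H)=\theta^{-1}\big((g^{-1}Hg\cap\sigma(Q))\,V\big).$$
View $\theta$ as a surjection $P\to\sigma(Q)/V$. By (F2) and (F1), $D_x(H)$ is parabolic whenever $H$ is.

The operation $D_x$ preserves inclusions. So $P\supseteq D_x(P)\supseteq D_x^2(P)\supseteq\cdots$ is a descending chain of parabolic subgroups, and it becomes constant. Its final value $P_x$ satisfies $D_x(P_x)=P_x$, whence $x\theta(P_x)\subseteq P_xx$. If $x\theta(H)\subseteq Hx$, then $H\subseteq D_x(H)$, and so $H\subseteq D_x^m(P)$ for all $m$. This proves (a).

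For $y=h*x$ we have
$$y\,\theta(hP_xh^{-1})=h\,x\,\theta(P_x)\,\theta(h)^{-1}\subseteq hP_x\,x\,\theta(h)^{-1}=(hP_xh^{-1})\,y.$$
Thus $hP_xh^{-1}\subseteq P_y$, and equality follows by symmetry. Finally $x\theta(h)=hx$ for $h\in A_x$, so $A_x\leqslant P_x$ by maximality. $\square$

**Theorem 3.2.** *For $x=gV\in X$ we have*
$$P_x*x=P_x\,x\qquad\text{and}\qquad\operatorname{Lie}(A_x)=\operatorname{Lie}(P_x)\cap\operatorname{Lie}(gVg^{-1}).$$

**Proof:** Put $R:=P_x$ and $Y:=Rx$. Then $Y$ is a smooth, irreducible variety. It is stable under the $*$-action of $R$ because $x\theta(R)\subseteq Rx$.

Let $y=g'V\in Y$. Put $V_y:=g'Vg'^{-1}$ and $\mathfrak n_y:=\operatorname{Lie}(R)\cap\operatorname{Lie}(V_y)$. By (F2), the parabolic subgroups $R$ and $g'\sigma(Q)g'^{-1}$ share a maximal torus. So $\mathfrak n_y$ is a sum of root spaces for this torus, and by (F4) the corresponding root groups lie in $R\cap V_y$. Therefore the reduced group $R\cap V_y$ has Lie algebra $\mathfrak n_y$. This group is the stabilizer of $y$ under left multiplication by $R$. Hence
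$$\dim Y=\dim R-\dim\mathfrak n_y.\tag{2}$$

Since $d\theta=0$, the two morphisms $R\to Y$ given by $r\mapsto r*y$ and $r\mapsto ry$ have the same differential at $1$. Its kernel is $\mathfrak n_y$, so by (2) it is surjective. Thus $R*y$ is open in $Y$ for every $y\in Y$. As $Y$ is irreducible, there is only one such orbit. This proves the first equality.

The space $\operatorname{Lie}(A_x)$ lies in the kernel $\mathfrak n_x$ of the differential. Also $\dim A_x=\dim R-\dim Y=\dim\mathfrak n_x$. This proves the second equality. $\square$

### 3.2. The case of Weyl elements

For $w\in W_G$ put $x_w:=g_wV$ and $P_w:=P_{x_w}$. The stabilizer of $x_w$ under left multiplication by $G$ is $\sigma_w(N)$.

**Lemma 3.3.** *The group $P_w$ contains $T$. Its roots are the $\alpha$ for which the sequence $(\varepsilon(\pi_w^i\alpha))_{i\ge0}$ is zero or has first non-zero term $1$. Its Weyl group is $\mathcal S(w)$.*

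**Proof:** Write $D:=D_{x_w}$, and let $H$ be a parabolic subgroup with $T\leqslant H\leqslant P$. We have $U\leqslant D(H)$ because $\theta(U)=1$. For $l\in L$ we have $x_w\theta(l)=\sigma_w(l)x_w$. Therefore
$$l\in D(H)\iff\sigma_w(l)\in H\,\sigma_w(N)\iff\sigma_w(l)\in H,$$
where the second step is (F2) for $H'=\sigma_w(Q)$.

So $D(H)$ contains $T$. Its roots are the $\alpha$ with $\varepsilon(\alpha)=1$, together with the $\alpha$ such that $\varepsilon(\alpha)=0$ and $\pi_w\alpha$ is a root of $H$. Iterating from $H=P$ gives the first two claims.

By (F4), the Levi subgroup of $P_w$ containing $T$ has as roots the $\alpha$ whose sequence is zero. As $\pi_w$ has finite order, these are the roots orthogonal to $\sigma_w^i(\mu)$ for all $i\in\mathbb Z$. So this Levi subgroup is the centralizer of these cocharacters, and its Weyl group is $\mathcal S(w)$. $\square$

## §4. On the orbits and their number

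**Theorem 4.1.** *Consider the $*$-action of $P$ on $X$.*

**(a)** *Every orbit contains a point $x_w$ with $w\in W_G$.*

**(b)** *The points $x_{w'}$ and $x_w$ lie in the same orbit if and only if $(w',w)\in\mathcal R$.*

**(c)** *Every orbit contains $x_w$ for exactly $|W_P|$ elements $w$. So there are $[W_G:W_P]$ orbits.*

**Proof:** We prove (a). The maximal tori of $P$ are conjugate. So by Lemma 3.1 (b), every orbit has a point $x=gV$ with $T\leqslant P_x$. Then $P_x$ and $P_x':=\theta(P_x)V$ are parabolic subgroups containing $T$. By (F3), the double coset $P_x\,g\,P_x'$ contains some $g_w$. The image of this double coset in $X$ is
$$P_x\,x\,\theta(P_x)=P_x\,x=P_x*x,$$
by Theorem 3.2. Hence $x_w\in P_x*x$.

We prove (b). We first show that for $a\in W_P$,
$$x_{w'}\in(g_aP_w)*x_w\iff w'\in a\,\mathcal S(w)\,w\,\sigma(a)^{-1}.\tag{3}$$
Put $n:=g_a^{-1}g_{w'}\sigma(g_a)g_w^{-1}\in N_T$. As $g_a\in L$, we have $g_a^{-1}*x_{w'}=nx_w$. By Theorem 3.2, the left side of (3) says that $nx_w\in P_wx_w$, that is, $n\in P_w\,\sigma_w(N)$. Apply (F3) to $P_w$ and a Borel subgroup containing $T\sigma_w(N)$. It shows that $n\in P_w\,\sigma_w(N)$ exactly when the class of $n$ lies in the Weyl group of $P_w$. That group is $\mathcal S(w)$, so (3) holds.

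The "if" part of (b) follows from (3). Conversely, let $x_{w'}=h*x_w$ with $h\in P$. Then $hP_wh^{-1}=P_{w'}$ contains $T$. So $T$ and $h^{-1}Th$ are maximal tori of $P_w$, and hence are conjugate in $P_w$. This means that $h\in g_aP_w$ for some $a\in W_P$. Now (3) gives $(w',w)\in\mathcal R$.

We prove (c). Fix $w$. The set of $w'$ satisfying (3) has $|\mathcal S(w)|$ elements. It depends only on the coset $g_aP_w$, and there are $[W_P:\mathcal S(w)]$ such cosets. Any $w'$ in this set determines the coset, because $P_{w'}=g_aP_wg_a^{-1}$ and $P_w$ is its own normalizer. So the sets belonging to distinct cosets are disjoint, and their union has $|W_P|$ elements. By (b), this union is $\{w'\mid x_{w'}\in P*x_w\}$. Together with (a), this proves (c). $\square$

## §5. Proofs of Basic Theorems A to C

We restore the bars and the index $k$.

**Lemma 5.1.** *Let $g_1,g_2\in G(W(k))$.*

**(a)** *An element $h\in P(k)$ is an inner isomorphism from $\mathcal C_{\bar g_1}$ to $\mathcal C_{\bar g_2}$ if and only if $h*\bar g_1V=\bar g_2V$.*

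**(b)** *We have $\langle\mathcal C_{\bar g_1}\rangle=\langle\mathcal C_{\bar g_2}\rangle$ if and only if $\langle\mathcal C_{g_1}\rangle=\langle\mathcal C_{\kappa g_2}\rangle$ for some $\kappa\in G(W(k))$ with $\bar\kappa=1$.*

**Proof:** Let $e_0$ and $e_1$ be the projectors of $\bar M=\bar F^0\oplus\bar F^1$ onto its summands. Then $\bar\phi=\sigma e_0$ and $\bar\vartheta=e_1\sigma^{-1}$. For $h=ul$ with $u\in U(k)$ and $l\in L(k)$, we have $e_0h=le_0$ and $he_1=e_1l$. Hence
$$\bar\phi h=\theta(h)\bar\phi\qquad\text{and}\qquad h\bar\vartheta=\bar\vartheta\,\theta(h).$$
Define $n\in G(k)$ by
$$\sigma(n)=\bar g_2^{-1}\,h\,\bar g_1\,\theta(h)^{-1}.\tag{4}$$
The equations (1) become $\sigma(n)\bar\phi=\bar\phi$ and $\bar\vartheta\sigma(n)=\bar\vartheta$, that is, $ne_0=e_0$ and $e_1n=e_1$. They hold exactly when $n\in N(k)$. This proves (a).

For the "if" part of (b), reduce an inner isomorphism mod $p$. The reduction satisfies (1). It therefore preserves $\operatorname{Ker}(\bar\phi)=\bar F^1$, and so lies in $P(k)$.

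For the "only if" part, take $u,l,n$ as in (4), with $n\in N(k)$. By smoothness they lift to $W(k)$-points $\tilde u=1+\xi$, $\tilde l$, and $\tilde n=1+\eta$ of $U$, $L$, and $N$. The element $1+p\eta=\mu(p)\tilde n\mu(p)^{-1}$ lies in $G(B(k))\cap\mathbf{GL}_M(W(k))=G(W(k))$. Put $\tilde h:=(1+p\eta)\tilde u\tilde l$. Then
$$\phi\tilde h\phi^{-1}=\sigma\big(\mu(p)^{-1}\tilde h\mu(p)\big)=\sigma\big(\tilde n\,(1+p\xi)\,\tilde l\big)$$
lies in $G(W(k))$ and reduces to $\sigma(n)\theta(h)$. So $\tilde hg_1\phi\tilde h^{-1}=g_3\phi$ for an element $g_3\in G(W(k))$ with $\bar g_3=h\bar g_1\theta(h)^{-1}\sigma(n)^{-1}=\bar g_2$. Take $\kappa:=g_3g_2^{-1}$. $\square$

### 5.1. Proof of Basic Theorem A

By Lemma 5.1 (a), we have $\operatorname{Aut}^{\rm red}_{\bar g}=A_{\bar gV}$. By Theorem 3.2, its Lie algebra lies in $\operatorname{Lie}(\bar gV\bar g^{-1})$, so it consists of nilpotent elements. Hence the group contains no non-trivial torus, and its identity component is unipotent.

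For $\bar g=\bar g_w$, Theorem 3.2 shows that the dimension is the number of roots common to $P_w$ and $\sigma_w(N)$. The roots of $\sigma_w(N)$ are the $\pi_w\alpha$ with $\varepsilon(\alpha)=-1$. By Lemma 3.3, exactly $\mathbb S(w)$ of them are roots of $P_w$. $\square$

### 5.2. Proof of Basic Theorem B

By Lemma 5.1 (a) and Theorem 4.1 (b), we have $\langle\mathcal C_{\bar g_{w_1}}\rangle=\langle\mathcal C_{\bar g_{w_2}}\rangle$ if and only if $(w_1,w_2)\in\mathcal R$. In particular $\mathcal R$ is an equivalence relation. Inner isomorphic crystals have inner isomorphic truncations, by Lemma 5.1 (b). It remains to show that $(w_1,w_2)\in\mathcal R$ implies $\langle\mathcal C_{g_{w_1}}\rangle=\langle\mathcal C_{g_{w_2}}\rangle$.

Write $w_1=w_3w_4w_2\sigma(w_3)^{-1}$ as in Subsection 1.3. As $g_{w_3}$ commutes with $\mu(p)$, we have
$$g_{w_3}^{-1}(g_{w_1}\phi)g_{w_3}=g_{w_3}^{-1}g_{w_1}\sigma(g_{w_3})\phi=z\,g_{w_2}\phi,$$
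where $z\in N_T(W(k))$ represents $w_4$.

Put $\tau:=\sigma_{w_2}$. Let $Z$ be the centralizer in $G$ of the subtorus of $T$ generated by the cocharacters $\tau^i(\mu)$, $i\in\mathbb Z$. It is reductive and stable under $\tau$. We have $z\in Z(W(k))$ because $w_4\in\mathcal S(w_2)$. By Lemma 2.1, $z=h\tau(h)^{-1}$ for some $h\in Z(W(k))$. As $h$ commutes with $\mu(p)$, we get $h(g_{w_2}\phi)h^{-1}=zg_{w_2}\phi$. So $g_{w_3}h$ is an inner isomorphism from $\mathcal C_{g_{w_2}}$ to $\mathcal C_{g_{w_1}}$. $\square$

### 5.3. Proof of Basic Theorem C

The map $G(W(k))\to G(k)$ is surjective. So by Lemma 5.1, a subset $R_G\subseteq W_G$ has the property in 1.4 (a) exactly when $\{x_w\mid w\in R_G\}$ meets every $*$-orbit. Such subsets exist by Theorem 4.1 (a). Their least size is $[W_G:W_P]$ by Theorem 4.1 (c). $\square$

## §6. Two complements

These remarks are not used above. They recover other published forms of the results.

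### 6.1. The long form of Basic Theorem A

In [19], the group $(U_k\times N_k)\rtimes L_k$ acts on $G_k$ by
$$(u,l,n)\cdot\bar g=ul\,\bar g\,\sigma(l)^{-1}\sigma(n)^{-1}.$$
Its orbits are the inverse images of the $*$-orbits in $X$. The rule $(u,l,n)\mapsto ul$ is a bijective, hence finite, homomorphism from the reduced stabilizer of $\bar g$ onto $\operatorname{Aut}^{\rm red}_{\bar g}$. So this stabilizer has unipotent identity component, and the orbit of $\bar g_w$ has dimension $\dim G_k-\mathbb S(w)$.

As $d\sigma=0$, the differential of the orbit map has kernel $\operatorname{Lie}(N_k)$. Hence the Lie algebra of the stabilizer is commutative. These are the assertions of [19, Subsect. 5.2].

### 6.2. Representatives of minimal length

We work again in the special fibre. Suppose that there is a $\sigma$-stable Borel subgroup $B$ with $T\leqslant B\leqslant P$, and use it to define positive roots and the length $\ell$. Call $w$ *minimal* if it is the shortest element of $w\sigma(W_P)$. Equivalently, $\pi_w$ sends the positive roots of $L$ to positive roots.

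Every orbit has a point $x$ with $B\leqslant P_x$. The proof of Theorem 4.1 (a) then gives a point $x_w$ of the orbit with $P_w=P_x$. By (3), we may change $w$ within $\mathcal S(w)w$ without changing $P_w$. We do this so that $\pi_w$ preserves the positive roots of the Levi subgroup of $P_w$. Any other positive root $\alpha$ of $L$ is a root of the unipotent radical of $P_w$. By Lemma 3.3 so is $\pi_w\alpha$, which is therefore positive. Thus $w$ is minimal. There are $[W_G:W_P]$ minimal elements, so they represent each orbit exactly once.

For this $w$ and a root $\alpha$ of $N$, the root $\pi_w\alpha$ does not belong to the Levi subgroup of $P_w$. So it is a root of $P_w$ exactly when it is positive. The negative roots of $L$ stay negative under $\pi_w$. Hence $\mathbb S(w)$ counts all the negative roots that $\pi_w$ makes positive, that is, $\mathbb S(w)=\ell(w)$. Up to normalization, these are the parametrization and the dimension formula of [15] and [17] in the present setting.
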